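\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\dt}{\partial_t}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathsf T}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{Existence of finite-energy weak solutions to\\ Hibler's sea-ice model without regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global-in-time weak solutions to the two-dimensional sea-ice model of Hibler with its singular plastic rheology, for arbitrary smooth initial data with positive thickness and compactness. The system is fully coupled and includes convection, drag and freezing. No viscosity, diffusion or cut-off is added. The solutions have finite energy and finite dissipation, the velocity has an integrable gradient, and the plastic flow rule holds almost everywhere. For the elliptic yield curve, every non-constant initial velocity, and compactness below one or identically one, they can be chosen to satisfy the exact energy balance on an initial time interval. There are infinitely many such solutions, so the energy balance does not select a unique motion of the ice.
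\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The sea-ice model with plastic rheology}

Most large-scale simulations of the polar ice cover rest on the model of Hibler \cite{H}. It describes the pack as a two-dimensional plastic medium with velocity $u$, whose strength depends on the mean thickness $h$ and the compactness $A$. We use the formulation of Liu, Thomas and Titi \cite{LTT}, on $\Omega:=\mathbb R^2/\mathbb Z^2$. With the density of ice normalized to one and the momentum balance in conservative form, it reads
\begin{subequations}\label{sys}
\begin{gather}
\dt(hu)+\dv(hu\otimes u)=\dv\sigma+\F+\mathcal S_hu,\label{sys-u}\\
\dt h+\dv(hu)=\mathcal S_h,\label{sys-h}\\
\dt A+\dv(Au)=\mathcal S_A+A\,\dv u\cdot\chi_{\{A\ge1\}},\label{sys-A}\\
\sigma\in p\,\partial D(\E u),\label{sys-s}
\end{gather}
\end{subequations}
with
\begin{align*}
\text{strain rate }\ \E u&:=\tfrac12(\nabla u+\nabla u^\top),\\
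\text{ice strength }\ p&:=c_ph\exp(c_aA),\\
\text{forcing }\ \F(h,u)&:=-\eta hu^\perp+\tau_{\rm a}+\tau_{\rm w}(u),\\
\text{water drag }\ \tau_{\rm w}(u)&:=c_{\rm w}|U_{\rm w}-u|\bigl[(U_{\rm w}-u)\cos\theta+(U_{\rm w}-u)^\perp\sin\theta\bigr],\\
\mathcal S_h&:=Af(h/A)+(1-A)f(0),\\
\mathcal S_A&:=(f(0)/h_0)(1-A).
\end{align*}
Here $c_p,h_0>0$, $c_a,c_{\rm w}\ge0$, $|\theta|\le\pi/2$, $\eta\in\mathbb R$ and $\tau_{\rm a},U_{\rm w}\in\mathbb R^2$ are constants. The growth rate $f$ is bounded, Lipschitz and non-negative, so there is no melting; $f\equiv0$ is allowed. In \eqref{sys-s}, $\partial D$ is the subdifferential of one of the convex, one-homogeneous potentials
\begin{subequations}
\begin{align}
D(E)&=\tfrac12\bigl(\Delta(E)-\tr E\bigr),\qquad \Delta(E):=\sqrt{(\tr E)^2+2e_{\rm r}^{-2}|E^\circ|^2},\label{D-H}\\
D(E)&=|E|+|\tr E|-\tr E,\label{D-L}
\end{align}
\end{subequations}
where $E^\circ$ is the trace-free part of $E$. The first is Hibler's elliptic yield curve with axis ratio $e_{\rm r}>0$. The second is the simplified rheology of \cite{LTT}.

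The existence theory for the coupled system concerns regularized stresses, in which $\Delta$ is replaced by $\sqrt{\Delta^2+\varepsilon^2}$ or a similar expression. Local strong solutions were obtained in \cite{LTT,Br}, and in \cite{BDHH} with diffusion added for $h$ and $A$. The question of solutions to \eqref{sys} itself was left open in \cite{LTT}. Linear analysis predicts ill-posedness in divergent flow \cite{Gray,GLS}.

More recent work treats the momentum balance on its own. With prescribed mass and strength and without convection, global solutions are constructed in \cite{DD} for a cut-off stress, and in \cite{DGH,Sch} for the singular stress. Convection is included in \cite{LTT2} for a one-dimensional Burgers model. For Voigt regularizations of the elastic-viscous-plastic model with constant $h$ and $A$, see \cite{BLTT1,BLTT2}. None of these results provides a solution of \eqref{sys}.

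The only evident a priori information is the energy balance. Smooth solutions satisfy $\mathcal E\equiv0$, where
\begin{equation}\label{energy}
\begin{aligned}
\mathcal E(t):={}&\frac12\int h|u|^2(t)\,dx-\frac12\int h_{\rm in}|u_{\rm in}|^2\,dx\\
&+\int_0^t\!\!\int\Bigl(pD(\E u)-\F\cdot u-\tfrac12\mathcal S_h|u|^2\Bigr)dx\,ds.
\end{aligned}
\end{equation}
This gives no compactness of $h$ and allows the strain rate to concentrate. Nevertheless, we find solutions in a class where every term of \eqref{sys} has its pointwise meaning.

\begin{dfn}
A \emph{global weak solution} is a quadruple $(u,h,A,\sigma)$ such that, for every $T>0$,
\begin{gather*}
u\in C([0,T];L^3(\Omega))\cap L^1(0,T;W^{1,1}(\Omega)),\qquad h,A\in C([0,T];L^2(\Omega)),\\
h|u|^2\in L^\infty(0,T;L^1(\Omega)),\qquad h\,\E u\in L^1((0,T)\times\Omega),
\end{gather*}
equations \eqref{sys-u}--\eqref{sys-A} hold in distributions, and $h>0$, $0<A\le1$ and \eqref{sys-s} hold almost everywhere.
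\end{dfn}

\begin{thm}\label{main}
Consider initial data $(u_{\rm in},h_{\rm in},A_{\rm in})\in C^\infty(\Omega)$ with $h_{\rm in}>0$ and $0<A_{\rm in}\le1$.
\begin{enumerate}
\item[(i)] For either rheology, system \eqref{sys} has infinitely many global weak solutions with these data. Given any $T_0>0$, they can be chosen so that $\mathcal E(t)=\mathcal E(s)$ for almost all $s,t\in(0,T_0)$.
\item[(ii)] Let $D$ be Hibler's potential \eqref{D-H}. Assume that $u_{\rm in}$ is not constant, and that $A_{\rm in}<1$ everywhere or $A_{\rm in}\equiv1$. Then there are $T_0>0$ and infinitely many global weak solutions, pairwise different on $[0,T_0]$, such that
\[
\mathcal E(t)\le0\quad\text{for all }t\in[0,T_0],\qquad \mathcal E(t)=0\quad\text{for almost all }t\in[0,T_0].
\]
\end{enumerate}
\end{thm}

The proof is by convex integration. We solve the equations for $h$ and $A$ exactly at every step, and relax the momentum balance to
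\begin{equation}\label{relax0}
h(\dt u+u\cdot\nabla u)=\dv(\sigma-R)+\F,\qquad \sigma\in p\,\partial D(\E u-\gamma).
\end{equation}
Here $R\ge0$ is an additional compressive stress and $\gamma$ is a trace-free \emph{slip}. The two defects are removed by different constructions.
\begin{itemize}
\item The slip is realized by thin leads, which open, slide and close again. The ice in a lead is weak, so sliding costs almost no energy.
\item The stress $R$ is realized as the momentum flux of small, dense, fast compression pulses. A pulse of size $\lambda^{-5}$, thickness $\lambda^4$ and speed $\lambda^3$ has kinetic energy of order one, while its plastic dissipation and its water drag vanish as $\lambda\to\infty$.
\end{itemize}
The pulses need the kinetic energy $\frac12\int\tr R\,dx$. In part (ii) it is supplied by the dissipation $\int\sigma:\gamma\,dx$ that the leads save. Since momentum flux is never tensile, all errors must also have the right sign; see Section \ref{sec:err}.

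Subsolutions and their energy come from De Lellis and Sz\'ekelyhidi \cite{DS}. Building blocks along closed geodesics were introduced in \cite{DaS}, and the use of concentration to overcome dissipation in \cite{BV}. The idea of cancelling a stress by small structures travelling with variable speed is due to Bru\`e, Colombo and Kumar \cite{BCK}, who use vortex dipoles for the Euler equations. Part (i) resembles the existence theorems \cite{W,FGS} for inviscid models, and as there the energy may jump at $t=0$. Part (ii) has no such jump. For the tendency of softening plastic materials to concentrate strain, see \cite{DDMM}.

The theorem has the following limitations. The energy balance starting from $t=0$ is proved only on an initial interval. We do not claim that our solutions are limits of the strong solutions of \cite{LTT}. Finally, we solve \eqref{sys-A} as it is written in \cite{LTT}: compressed ice keeps $A=1$ until the compression has been undone. The variant in which $A$ leaves the value one as soon as the flow diverges is not covered.

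Section \ref{sec:scheme} sets up the relaxed system. Sections \ref{sec:slip} and \ref{sec:pulse} remove $\gamma$ and $R$, respectively. Section \ref{sec:exist} passes to the limit and proves Theorem \ref{main}.

\subsection{Notations}

We write $\Omega_T:=(0,T)\times\Omega$, $a\odot b:=\frac12(a\otimes b+b\otimes a)$, $D_t:=\dt+u\cdot\nabla$, and $\|\phi,\psi\|:=\|\phi\|+\|\psi\|$. A prime on a field or on $D_t$ refers to a second velocity $u'$. We fix an even $\zeta\in C_c^\infty(-1,1)$, non-increasing on $[0,1]$, with $\int\zeta=1$, and put $\zeta_\ell:=\ell^{-1}\zeta(\cdot/\ell)$.

We fix a Borel selection $\Sigma(E)\in\partial D(E)$. For both rheologies it is bounded, and continuous on $\{\tr E\ne0\}$. By $\mathfrak R$ we denote the everywhere defined Borel fields of symmetric matrices on $[0,\infty)\times\Omega$ that are locally bounded and continuous at almost every point.

\section{An approximation scheme to solve \eqref{sys}}\label{sec:scheme}

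\subsection{Transport of $h$ and $A$}

We use velocities $u\in C^1([0,\infty)\times\Omega)\cap C^1((0,\infty);C^\infty(\Omega))$ with $u(0)=u_{\rm in}$ and with $\nabla^2u$ bounded on every $\Omega_T$. For such $u$, we solve along trajectories
\begin{equation}\label{hB}
D_th=-h\,\dv u+\mathcal S_h,\qquad D_tB=-B\,\dv u+\mathcal S_A,\qquad A:=\min\{B,1\},
\end{equation}
with data $(h_{\rm in},A_{\rm in})$. The sources are non-negative, bounded, and locally Lipschitz in $(h,B)\in(0,\infty)^2$. Hence $h$ and $B$ exist globally, and they are Lipschitz and bounded away from zero on every $\Omega_T$. Moreover $\int h\,dx\ge\int h_{\rm in}\,dx$. Note that $p$ is non-decreasing in $h$ and $B$.

\subsection{The relaxed momentum balance}

\begin{dfn}
A \emph{subsolution} is a triple $U=(u,\gamma,R)$, with $u$ as above and $\gamma,R\in\mathfrak R$, with the following properties, where $\sigma:=p\,\Sigma(\E u-\gamma)$:
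\begin{itemize}
\item $\tr\gamma=0$ and $R\ge0$;
\item $\dv u\ne0$ almost everywhere, and $\tr\sigma<0$ almost everywhere on $\{\gamma\ne0\}$;
\item for every $t$, in $\mathcal D'(\Omega)$,
\begin{equation}\label{sub}
hD_tu-\F=\dv(\sigma-R)+g(t).
\end{equation}
\end{itemize}
Necessarily $g=\int(hD_tu-\F)\,dx$, which is continuous. We call $U$ \emph{exact} if $g\equiv0$.
\end{dfn}

The condition on $\dv u$ ensures that $\sigma\in\mathfrak R$. For a subsolution we put $\mathcal K:=\frac12\int(h|u|^2+\tr R)\,dx$. We define $\mathcal E$ by \eqref{energy}, with the first term replaced by $\mathcal K(t)$ and $D(\E u)$ replaced by $D(\E u-\gamma)$. Since $\Sigma(E):E=D(E)$, testing \eqref{sub} with $u$ gives, for exact subsolutions,
\begin{equation}\label{budget}
\mathcal E(t)=\frac12\int\tr R(t)\,dx+\int_0^t\!\!\int(R:\E u-\sigma:\gamma)\,dx\,ds.
\end{equation}
We compare subsolutions by means of
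\begin{align*}
d_T(U,U'):={}&\sup_{t\le T}\bigl(\|u'-u\|_{L^3}+\|h'-h,B'-B\|_{L^2}+|g'-g|+|\mathcal K'-\mathcal K|\bigr)\\
&+\|h'(\E u'-\gamma')-h(\E u-\gamma)\|_{L^1(\Omega_T)}.
\end{align*}
If $U$ is fixed and $d_T(U,U')\to0$, then $\mathcal E'\to\mathcal E$ uniformly on $[0,T]$. Indeed,
\begin{equation}\label{diss}
pD(\E u-\gamma)=c_pe^{c_aA}D\bigl(h(\E u-\gamma)\bigr),
\end{equation}
the work $\F\cdot u$ is a function of $u$ with cubic growth, and $\mathcal S_h$ is bounded and continuous.

\subsection{Admissible errors}\label{sec:err}

A time-dependent vector distribution is an \emph{admissible error of size} $\kappa(t)$ if it equals $g_1(t)-\dv Q$, where
\[
Q\in\mathfrak R,\qquad Q\ge0,\qquad |g_1(t)|+\|Q(t)\|_{L^1}\le\kappa(t).
\]
Admissible errors can be added, and can be patched across time intervals.

\begin{lem}\label{lem:err}
(a) A continuous vector field $\phi$ is an admissible error of size $C\|\phi(t)\|_{L^1}$.

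(b) If $S\in\mathfrak R$ and $S\ge-\delta(t)\I$, with $\delta\ge0$ continuous, then $-\dv S$ is an admissible error of size $C(\|S(t)\|_{L^1}+\delta(t))$.
\end{lem}

\begin{proof}
For (b), take $Q=S+\delta\I$. For (a), by symmetry we may assume $\phi=(\phi_1,0)$. Let $\bar\phi(x_2):=\int_0^1\phi_1\,dx_1$ and $\bar g:=\int\phi_1\,dx$. Put $Q_{22}:=0$ and
\[
Q_{11}:=2\int_0^1|\phi_1|\,dx_1-\int_0^{x_1}(\phi_1-\bar\phi)\,ds,\qquad Q_{12}=Q_{21}:=-\int_0^{x_2}(\bar\phi-\bar g)\,ds.
\]
These fields are periodic and continuous, and $\phi=(\bar g,0)-\dv Q$. Since $Q_{11}\ge0$ and $|Q_{12}|\le2\|\phi\|_{L^1}$, it suffices to add $2\|\phi\|_{L^1}\I$ to $Q$.
\end{proof}

Let $U$ be a subsolution, let $(u',\gamma')$ be a modification of $(u,\gamma)$, and let $R_0\in\mathfrak R$ satisfy $R_0\le R$. If
\begin{equation}\label{Theta}
\Theta:=(h'D_t'u'-\F')-(hD_tu-\F)-\dv(\sigma'-\sigma)-\dv R_0
\end{equation}
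equals $g_1-\dv Q$ with $Q\ge0$, then \eqref{sub} holds for the primed fields with
\begin{equation}\label{newR}
R':=R-R_0+Q\ge0,\qquad g':=g+g_1.
\end{equation}
Our modifications and $R_0$ will be supported in a time interval $(t_0,T)$. For $t\le t_0$ we take $Q=0$. For $t>T$, Lemma \ref{lem:err} shows that $\Theta$ is admissible, and its size is irrelevant. So only $t_0<t\le T$ needs attention.

\medskip\noindent{\bf Non-vanishing divergence.}
The condition $\dv u'\neq0$ almost everywhere is always restored as follows. Put $u^\beta:=u+\beta(u'-u)$. For different $\beta$, the sets $\{\dv u^\beta=0\}$ intersect only within the null set $\{\dv u=0\}$. Hence all but countably many of them are null. As $\beta\to1$, the velocity, its first derivatives, and the solutions of \eqref{hB} converge uniformly on $\Omega_T$. The estimates below use only these quantities, the boundedness of $\Sigma$, and its continuity on $\{\tr E\ne0\}$. They therefore persist when $u'$ is replaced by a suitable $u^\beta$, and we make this replacement tacitly at the end of each step.

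\subsection{Balance of the total momentum}

\begin{lem}\label{lem:shift}
For every subsolution $U$ there are $\xi\in C^2([0,\infty);\mathbb R^2)$, with $\xi(0)=\dot\xi(0)=0$, and $0\le Q\in\mathfrak R$ such that
\[
(u+\dot\xi,\ \gamma,\ R+Q)(t,x-\xi(t))
\]
is an exact subsolution. If $t\le T$ and $\sup_{s\le t}|g(s)|$ is small, then
\[
|\xi(t)|+|\dot\xi(t)|+\|Q(t)\|_{L^1}\le C\sup_{s\le t}|g(s)|.
\]
The smallness threshold and $C$ depend only on $T$, the data, and an upper bound for $\sup_{s\le T}(\|u\|_{L^3}+\|h\|_{L^2})$.
\end{lem}

\begin{proof}
The solutions of \eqref{hB} and the stress are simply translated by $\xi$. Up to this translation, $g$ in \eqref{sub} is replaced by the continuous field
\[
\phi:=g+h\ddot\xi-\F(h,u+\dot\xi)+\F(h,u).
\]
We define $\xi$ by the ordinary differential equation $\int\phi\,dx=0$. Since $\cos\theta\ge0$, we have $\dot\xi\cdot\F(h,u+\dot\xi)\le C_{U,T}(1+|\dot\xi|^2)$ on $\Omega_T$, so $\xi$ exists globally. Also $|\ddot\xi|+\|\phi\|_{L^1}\le C(|g|+|\dot\xi|+|\dot\xi|^2)$. Gr\"onwall's inequality and Lemma \ref{lem:err}(a) finish the proof.
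\end{proof}

\section{Removal of the slip $\gamma$ by sliding leads}\label{sec:slip}

\begin{prop}\label{prop:slip}
Let $U$ be a subsolution, $0<t_0<T$ and $\epsilon>0$. There is a subsolution $U'$, equal to $U$ for $t\le t_0$, such that
\begin{gather*}
d_T(U,U')+\|\gamma'\|_{L^1((t_0,T)\times\Omega)}+\|R'-R,\ h'u'\otimes u'-hu\otimes u\|_{L^1(\Omega_T)}\le\epsilon,\\
\|\nabla u'-\nabla u\|_{L^1(\Omega_T)}\le C\|\gamma\|_{L^1(\Omega_T)}+\epsilon,
\end{gather*}
with a universal constant $C$.
\end{prop}

The proof occupies this section.

\subsection{Reduction to a material cell}

Fix a small $\delta>0$. At almost every point $(t_*,x_*)$ of $\{\gamma\ne0\}$, the field $\gamma$ is continuous, $\dv u\ne0$ and $\tr\sigma<0$. Being trace-free, $\gamma(t_*,x_*)$ equals $\alpha\,e_1\odot e_2$ for some orthonormal frame and some $\alpha\ne0$. Exchanging $e_1$ and $e_2$ if necessary, we have $\sigma:e_2\otimes e_2<0$ at this point. We use this frame for coordinates.

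Let $y(t,X)$ be the flow of $u$ with $y(t_*,X)=x_*+X$, and regard $X$ also as a function of $(t,x)$. Put
\[
\T_i:=\partial_{X_i}y,\qquad N:=\nabla_xX_2,\qquad \mathcal C:=\{|t-t_*|,|X_1|,|X_2|\le r\}.
\]
Then $\T_i\cdot\nabla_xX_j=\delta_{ij}$. For all small $r$ there is $c>0$ such that on $\mathcal C$, with $\Sigma=\Sigma(\E u-\gamma)$,
\begin{equation}\label{cell}
\begin{gathered}
|\dv u|\ge c,\qquad \tr\Sigma\le-c,\qquad \Sigma:N\otimes N<0,\\
|\gamma-\alpha\T_1\odot N|\le\delta,\qquad |\gamma|\ge|\alpha|/2,\qquad|\nabla y-\I|\le1/4.
\end{gathered}
\end{equation}
These cells have diameter $O(r)$ and volume comparable to $r^3$. By Vitali's theorem, finitely many disjoint cells in $(t_0,T)\times\Omega$ carry all but $\delta$ of $\int_{t_0}^T\!\int|\gamma|$. We modify $u$ and $\gamma$ in these cells one after another. This does not affect \eqref{cell} in the remaining cells, so it suffices to treat one cell.

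\subsection{Opening, sliding and closing}

We choose $L$ large, then an integer $n$ large depending on $L$, and then $\ell$ small depending on $L$ and $n$. In this section $o(1)$ refers to this order of choices and is uniform for $t\le T$.

Divide $[t_*-r,t_*+r]$ into intervals $I_1,\dots,I_m$ of length at most $L^{-2}$. Divide each $I_\nu$ into a short opening phase, a sliding phase, and a short closing phase. Fix $r'<r''<r$ close to $r$. Choose a smooth $\chi(t,X)\in[0,1]$, supported in the interior of the sliding phases and in $(-r',r')^2$, with $\int_{\mathcal C}|\alpha|(1-\chi)\le\delta|\mathcal C|$.

Choose $G\in C_c^\infty(-M,M)$, where $M=M(L)$, such that
\[
G(s)=(L-1)s\ \text{ for }|s|\le1,\qquad -1/L\le\partial_sG\le L-1.
\]
The sets $\Lambda_\nu:=\frac1n(\mathbb Z+\nu/m)$ are disjoint. Put
\[
G_\nu(s):=\ell\sum_{z\in\Lambda_\nu,\,|z|<r''}G\Bigl(\frac{s-z}\ell\Bigr).
\]
For small $\ell$ the intervals $[z-M\ell,z+M\ell]$ occurring here, for all $\nu$, are disjoint. Their union $\mathcal L\subset(-r,r)$ has measure $O_{L,n}(\ell)$. Let $\Psi_\nu$ be the $1/n$-periodic function of mean zero with
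\[
\partial_s\Psi_\nu=1-\frac1n\sum_{z\in\Lambda_\nu}\zeta_\ell(s-z);\qquad\text{then }|\Psi_\nu|\le1/n.
\]
Finally, put $b(t,X_1):=b_0(X_1)\,b_1\bigl(L(\pi(t)-X_1)\bigr)$. Here $b_0\in C_c^\infty(-r,r)$ equals one on $[-r',r']$, the smooth function $b_1$ equals zero on $(-\infty,0]$ and one on $[1,\infty)$, and both take values in $[0,1]$. The smooth function $\pi$ equals $-r$ near the endpoints of each $I_\nu$, and $r+1$ near each sliding phase.

During $I_\nu$ consider the diffeomorphisms
\[
\Phi_t(X):=\bigl(X_1,\ X_2+b(t,X_1)G_\nu(X_2)\bigr),
\]
and define
\begin{equation}\label{W}
W:=\dt\Phi_t\circ\Phi_t^{-1}-\alpha\chi\,\Psi_\nu(X_2)\,e_1,\qquad u':=u+(\nabla y\,W)\circ y^{-1}.
\end{equation}
The field $W$ is smooth and compactly supported in the cell, and its two terms are never active at the same time. We single out two subsets of $\mathcal C\cap\{X_2\in\mathcal L\}$:
\begin{itemize}
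\item the \emph{tips}, where $0\le L(\pi(t)-X_1)\le1$; they contain the support of the first term of $W$;
\item the \emph{cores}, where $t$ is in the sliding phase of some $I_\nu$, $|X_1|\le r'$, and $|X_2-z|\le\ell$ for some $z\in\Lambda_\nu$.
\end{itemize}
Set $\gamma':=0$ on the tips and cores, and $\gamma':=\gamma-\alpha\chi\,\T_1\odot N$ elsewhere. This is a trace-free field in $\mathfrak R$.

\subsection{Estimates}

\noindent{\bf Estimates for $u'$.}
The new trajectories are $y(t,X(t))$ with $\dot X=W$. While opening or closing, $\dot X$ and $\ddot X$ are $O_L(\ell)$. While sliding, $X_2$ is constant, so $\dot X$ and $\ddot X=\dt W+W_1\partial_1W$ are $O_L(1/n)$. Therefore
\begin{equation}\label{acc}
|u'-u|+|D'_tu'-D_tu|=o(1).
\end{equation}
Next, $\nabla u'-\nabla u=\nabla y\,\nabla_XW\,(\nabla y)^{-1}+O(|W|)$. This is $O_L(1)$ on the tips. Elsewhere it equals $-\alpha\chi\,\partial_s\Psi_\nu\,\T_1\otimes N+o(1)$. Using \eqref{cell}, we obtain
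\begin{equation}\label{slipL1}
\int_{\mathcal C}|\nabla u'-\nabla u|\le C\int_{\mathcal C}|\gamma|+o(1),\qquad\int_{\mathcal C}|\gamma'|\le C\delta|\mathcal C|.
\end{equation}
Away from the tips and cores we have $\chi\,\partial_s\Psi_\nu=\chi$, and thus
\begin{equation}\label{same}
\E u'-\gamma'=\E u-\gamma+o(1),\qquad \Sigma(\E u'-\gamma')=\Sigma(\E u-\gamma)+o(1).
\end{equation}
The second relation uses $|\dv u|\ge c$ in the cell; outside the cell both are exact. In particular, $\tr\sigma'<0$ almost everywhere on $\{\gamma'\ne0\}$.

\medskip\noindent{\bf Estimates for $h'$ and $B'$.}
Sliding moves particles only within the region where $b=1$. Hence closing exactly undoes the change of $X_2$ made by opening, and a particle has the same coordinate $X_2=s$ at the start of every $I_\nu$. During $I_\nu$ put
\[
J:=1+b(t,X_1(t))\,\partial_sG_\nu(s)\in[1-1/L,L],
\]
and put $J:=1$ outside the cell. Then $\dv u'=\dv u+D_t'\log J+o(1)$, so
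\[
D_t'(Jh')=-Jh'\bigl(\dv u+o(1)\bigr)+J\mathcal S_h',
\]
and likewise for $JB'$. For each particle, $J\ne1$ during at most one $I_\nu$. That interval contributes $O(L\cdot L^{-2})$ to the integral of the sources. The new and old trajectories differ by $o(1)$. Gr\"onwall's inequality and the continuity of $h$ and $B$ give
\[
(Jh',JB')=(h,B)+o(1)\quad\text{uniformly on }\Omega_T.
\]
Consequently:
\begin{itemize}
\item $h'$ and $B'$ are uniformly bounded, and $p'\le p+o(1)$ everywhere;
\item $(h',B')=(h,B)+o(1)$ outside $\mathcal C\cap\{X_2\in\mathcal L\}$;
\item $h'=o(1)$ and $p'=o(1)$ in the cores, where $J=L$.
\end{itemize}
Together with \eqref{slipL1}, \eqref{same} and the smallness of $|\mathcal L|$, this yields
\begin{equation}\label{slipd}
\sup_{t\le T}\|h'-h,B'-B\|_{L^2}+\|h'(\E u'-\gamma')-h(\E u-\gamma)\|_{L^1(\Omega_T)}=o(1).
\end{equation}

\medskip\noindent{\bf Estimates for the error.}
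Take $R_0=0$ in \eqref{Theta}. By \eqref{acc} and \eqref{slipd}, the inertia and forcing terms form a continuous field that is $o(1)$ in $L^1(\Omega)$.

It remains to treat $S:=\sigma'-\sigma$. It is uniformly bounded, and it is $o(1)$ outside $\mathcal C\cap\{X_2\in\mathcal L\}$. In the cell write $S=\sum S^{ij}\T_i\otimes\T_j$, so that $S^{22}=S:N\otimes N$. Away from the tips,
\[
S^{22}\ge-o(1).
\]
In the cores this follows from $\sigma'=o(1)$ and $\Sigma:N\otimes N<0$. Elsewhere it follows from $S=(p'-p)\Sigma+o(1)$ and $p'\le p+o(1)$.

Take a fixed cut-off $\kappa(X)\ge0$, equal to one on $[-r,r]^2$ and supported in $(-2r,2r)^2$. Take smooth $\omega_1(t,X_1)\geq0$ and $\omega_2(X_2)\ge0$, equal to one on the tips and on $\mathcal L$, respectively, with $\int\omega_1\,dX_1\le2/L$ and $L\int\omega_2\,dX_2=o(1)$. For $|t-t_*|\le r$ put
\[
S_*:=L\kappa\,\omega_2\,\T_1\otimes\T_1+C_*\kappa\,\omega_1\,\T_2\otimes\T_2,
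\]
where $C_*$ is a uniform bound for the $|S^{ij}|$. On $\mathcal C\cap\{X_2\in\mathcal L\}$, the diagonal components of $S+S_*$ are at least $L-C_*$ and $-o(1)$, and the off-diagonal one is bounded. Hence $S+S_*\ge-o(1)\I$ everywhere, and $\|S+S_*\|_{L^1}=o(1)$. Since $\T_1\cdot\nabla\omega_2=\T_2\cdot\nabla\omega_1=0$, we also have $\|\dv S_*\|_{L^1}=o(1)$.

Writing $-\dv S=-\dv(S+S_*)+\dv S_*$ and using Lemma \ref{lem:err}, we see that $\Theta$ is admissible of size $o(1)$. So \eqref{newR} defines a subsolution, and the changes in $d_T$, $R$ and $hu\otimes u$ are $o(1)$ in the required norms. Summing \eqref{slipL1} over the finitely many cells, with $\delta$ small, proves Proposition \ref{prop:slip}.\qed

\section{Removal of the stress $R$ by compression pulses}\label{sec:pulse}

\begin{prop}\label{prop:pulse}
Let $U$ be a subsolution and $0<t_0<T$. Let $k\in\mathbb Z^2$ be primitive, and let $0\le a_0\in C_c^\infty((t_0,T)\times\Omega)$ satisfy $R\ge a_0k\otimes k$. For every $\epsilon>0$ there is a subsolution $U'$, equal to $U$ for $t\le t_0$, with $|\gamma'|\le|\gamma|$, $R'\ge R-a_0k\otimes k$, and
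\begin{gather*}
d_T(U,U')+\|\nabla u'-\nabla u,\ R'-R+a_0k\otimes k\|_{L^1(\Omega_T)}\le\epsilon,\\
\|h'u'\otimes u'-hu\otimes u\|_{L^1(\Omega_T)}\le|k|^2\|a_0\|_{L^1(\Omega_T)}+\epsilon.
\end{gather*}
\end{prop}

The proof occupies this section. Complete $e_1:=k$ to a basis $e_1,e_2$ of $\mathbb Z^2$, and write points, vectors and tensors in this basis. The measure $dx$ and the operators $D_t$ and $\dv$ keep their form.

Put $a:=a_0+\delta$ with $\delta>0$ small. Let $n$ be a large integer and $V:=1+\sup_{\Omega_T}|u_2|$. Divide $(t_0,T)$ into open intervals $I$ of length at most $1/(4nV)$. We modify $u$ on these intervals one after another; on the untreated ones, $u$ and hence $V$ are unaffected.

Fix $I$ and $\vartheta\in C_c^\infty(I;[0,1])$ with $\int_I(1-\vartheta)\le\delta|I|$. The last parameter is $\lambda\to\infty$, and $\ell:=\lambda^{-5}$. Implicit constants may depend on everything except $\lambda$. Constants written $C_a$ depend only on $a$ and $k$.

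\subsection{Construction of the pulses}

Define $\mu(t,x_2)$ and $\Gamma(t,s,x_2)$ by
\[
\mu:=\int_0^1\frac{dx_1}{a},\qquad\int_0^\Gamma\frac{dx_1}{a}=\mu s.
\]
Then $\Gamma(t,s+1,x_2)=\Gamma(t,s,x_2)+1$ and $\partial_s\Gamma=\mu\,a(t,\Gamma,x_2)$. For $i,j\in\mathbb Z/n\mathbb Z$ put
\begin{gather*}
z_j:=\frac jn+Vt,\qquad s_{ij}:=\frac in+\lambda^3\int_0^t\mu(t',z_j(t'))^{-1/2}dt',\\
x^{ij}(t):=\bigl(\Gamma(t,s_{ij},z_j),\,z_j\bigr).
\end{gather*}
These points form $n$ rows, and their mutual distances are bounded below independently of $\lambda$. With coefficients evaluated at $(t,x^{ij})$,
\begin{equation}\label{kin}
\dot x^{ij}=\lambda^3\mu^{1/2}a\,e_1+O(1),\qquad\ddot x^{ij}=\lambda^6\mu\,a\,\partial_1a\,e_1+O(\lambda^3).
\end{equation}
Let $P$ be the union, over $t\in I$, of the disjoint squares $|x_1-x_1^{ij}|,|x_2-z_j|\le\ell$. On the square with index $ij$ put $v:=\dot x^{ij}$ and $\dot v:=\ddot x^{ij}$.

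By mollification, choose a smooth $h^\flat$ with $|h^\flat-h|\le\lambda^{-4}$ and $|\nabla_{t,x}h^\flat|\lesssim1$ on $I\times\Omega$. Define
\begin{equation}\label{ansatz}
\begin{gathered}
\tilde h:=\frac{\vartheta(t)}{n^2\lambda^6}\sum_{i,j}\zeta_\ell(x_1-x_1^{ij})\,\zeta_\ell(x_2-z_j),\\
H:=h^\flat+\tilde h,\qquad u':=\frac{h^\flat u+\tilde hv}H,\qquad\gamma':=\gamma\,\chi_{P^c}.
\end{gathered}
\end{equation}
Thus $u'=u$ outside $P$, and $1\lesssim H\lesssim\lambda^4$. The velocity $u'$ is the mass average of two streams, whose mass sources are
\[
\varsigma_1:=\dt h^\flat+\dv(h^\flat u)=O(1),\qquad\varsigma_2:=\dt\tilde h+\dv(\tilde hv)=O(\lambda^4)\chi_P.
\]
Their momentum flux is
\begin{equation}\label{flux}
h^\flat u\otimes u+\tilde hv\otimes v=Hu'\otimes u'+Q_0,\qquad Q_0:=\frac{h^\flat\tilde h}H(v-u)\otimes(v-u)\ge0.
\end{equation}
Adding the balance laws of the two streams, we get
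\begin{gather}
\dt H+\dv(Hu')=\varsigma_1+\varsigma_2,\label{Hmass}\\
HD_t'u'=h^\flat D_tu+\tilde h\dot v-\dv Q_0+\varsigma_1(u-u')+\varsigma_2(v-u').\label{Hmom}
\end{gather}

\subsection{Estimates for $h'$ and $B'$}

\noindent{\bf Each particle meets at most one pulse.}
On $P$ we have $u'-v=(h^\flat/H)(u-v)$. So along a trajectory of $u'$, the quantity $x_2-Vt$ decreases at a rate at most $2V$, and at a rate at least $1$ outside $P$. Since $2V|I|\le1/(2n)$, the trajectory meets at most one row of squares.

Relative to the centres of that row, its first coordinate is strictly decreasing, with speed $O(\lambda^3)$. After leaving a square, it would therefore need a time $\gtrsim\lambda^{-3}$ to enter a square again. In this time $x_2-z_j$ drops by much more than $2\ell$, so it has left the row. Hence the trajectory lies in $P$ during at most one time interval.

During that interval the relative first coordinate decreases at a rate $\gtrsim\lambda^3/H$, over a distance at most $2\ell$. Thus $\int dt/H\lesssim\lambda^{-8}$. The visit lasts $O(\lambda^{-4})$ and moves the particle by $O(\lambda^{-1})$.

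\medskip\noindent{\bf Passage through a pulse.}
Before the visit the trajectory is a trajectory of $u$, so $(h',B')=(h,B)$ at entry. At entry and at exit, $\tilde h=0$. By \eqref{hB} and \eqref{Hmass},
\[
D_t'\frac{h'}H=\frac1H\Bigl(\mathcal S_h'-(\varsigma_1+\varsigma_2)\frac{h'}H\Bigr),
\]
and likewise for $B'/H$. Both ratios therefore change by $O(\lambda^{-4})$ during the visit. Since $h$ and $B$ are Lipschitz, $(h',B')=(h,B)+O(\lambda^{-1})$ at exit. Afterwards the particle follows $u$ again, and Gr\"onwall's inequality preserves this bound. We conclude that
\begin{equation}\label{hpulse}
\begin{gathered}
h'=(1+O(\lambda^{-4}))H\quad\text{and}\quad B'\lesssim H\quad\text{on }P,\\
(h',B')=(h,B)+O(\lambda^{-1})\quad\text{on }\Omega_T\setminus P.
\end{gathered}
\end{equation}

\subsection{Estimates for $u'$ and for the error}

All norms here are over $\Omega$, and all bounds are uniform for $t\le T$. The slices of $P$ have area $O(\lambda^{-10})$, and $u'-u=(\tilde h/H)(v-u)$. Hence
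\begin{equation}\label{p1}
\|u'-u\|_{L^3}^3+\|h'-h,B'-B\|_{L^2}\lesssim\lambda^{-1},\qquad\|Q_0\|_{L^1}\lesssim\lambda^{-4}.
\end{equation}
On each coordinate line through a square, $\tilde h$ first increases and then decreases. So $\|\nabla\log(1+\tilde h)\|_{L^1}\lesssim\ell\log\lambda$. Since $H|\nabla(\tilde h/H)|\lesssim|\nabla\log(1+\tilde h)|+\chi_P$, it follows that
\begin{equation}\label{p2}
\|\chi_PH\nabla u'\|_{L^1}\lesssim\lambda^{-2}\log\lambda,\qquad\|\nabla Q_0\|_{L^1}\lesssim\lambda\log\lambda.
\end{equation}
In particular, $\nabla u'-\nabla u$ and $h'(\E u'-\gamma')-h(\E u-\gamma)$ tend to zero in $L^1$.

We now estimate \eqref{Theta} with $R_0:=\vartheta a_0\,e_1\otimes e_1$, for which $\dv R_0=\vartheta\,\partial_1a\,e_1$.

\medskip\noindent{\bf The plastic stress.}
Outside $P$ we have $\sigma'=(p'/p)\sigma=\sigma+O(\lambda^{-1})$. On $P$ we have $|\sigma'-\sigma|\lesssim\lambda^4$. Let $P_1(t)$ and $P_2(t)$ be the projections of the squares to the two coordinate axes. The field
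\[
S_*:=C\lambda^4\bigl(\chi_{P_2(t)}(x_2)\,e_1\otimes e_1+\chi_{P_1(t)}(x_1)\,e_2\otimes e_2\bigr)
\]
is divergence-free and has $L^1$ norm $O(\lambda^{-1})$. For large $C$ we have $\sigma'-\sigma+S_*\ge-O(\lambda^{-1})\I$. By Lemma \ref{lem:err}(b), $-\dv(\sigma'-\sigma)$ is admissible of size $O(\lambda^{-1})$.

\medskip\noindent{\bf The inertia.}
The last two terms of \eqref{Hmom} are $O(\lambda^{-3})$ in $L^1$, and $\|HD_t'u'\|_{L^1}\lesssim\lambda\log\lambda$ by \eqref{kin} and \eqref{p2}. Using \eqref{hpulse} and \eqref{p1}, we obtain
\[
(h'D_t'u'-\F')-(hD_tu-\F)=\tilde h\dot v-\dv Q_0+\phi,
\]
where $\phi$ is continuous and $\|\phi\|_{L^1}=o(1)$. Since $Q_0\ge0$, the last two terms are admissible of size $o(1)$.

\medskip\noindent{\bf The force of the pulses.}
It remains to compare $\tilde h\dot v$ with $\dv R_0$. As $\partial_s\Gamma=\mu a$,
\[
\Bigl|\frac1n(\mu\,a\,\partial_1a)(t,x^{ij})-\bigl(a(t,x^{i+1,j})-a(t,x^{ij})\bigr)\Bigr|\le\frac{C_a}{n^2}.
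\]
On the strip $|x_2-z_j|\le\ell$, let $\hat a(t,x_1)$ be the periodic function that equals $a(t,x^{ij})$ between the squares $i-1$ and $i$ and satisfies
\[
\partial_1\hat a=\sum_i\bigl(a(t,x^{i+1,j})-a(t,x^{ij})\bigr)\zeta_\ell(x_1-x_1^{ij}).
\]
Then $|\hat a-a|\le C_a/n$ on the strips. Put $\omega:=\frac1n\sum_j\zeta_\ell(x_2-z_j)$. By \eqref{kin},
\[
\|\tilde h\dot v-\vartheta\,\omega\,\partial_1\hat a\,e_1\|_{L^1}\le C_a/n+o(1).
\]
Write $\omega-1=\partial_2\varpi$, with $\varpi(t,x_2)$ periodic and $|\varpi|\le1/n$. Then
\begin{align*}
(\omega\,\partial_1\hat a-\partial_1a)\,e_1={}&-\dv\Bigl(\omega\Bigl(\frac{C_a}n+a-\hat a\Bigr)e_1\otimes e_1\Bigr)+\dv\bigl(2\varpi\,\partial_1a\;e_1\odot e_2\bigr)\\
&-\varpi\,(\partial_1\partial_2a\,e_1+\partial_1^2a\,e_2).
\end{align*}
The first tensor is non-negative, with $L^1$ norm at most $C_a/n$. The second tensor and the last vector are bounded by $C_a/n$.

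By Lemma \ref{lem:err}, $\Theta$ is therefore admissible of size $(C_a/n)\chi_I(t)+o(1)$, and \eqref{newR} defines a subsolution.

\medskip\noindent{\bf The kinetic energy.}
By \eqref{flux}, \eqref{hpulse} and \eqref{p1},
\[
\|h'u'\otimes u'-hu\otimes u-\tilde hv\otimes v\|_{L^1}=o(1).
\]
The sum $n^{-2}\sum_{i,j}(\mu a^2)(t,x^{ij})$ is a Riemann sum for $\iint\mu a^2\,ds\,dx_2=\int a\,dx$. So \eqref{kin} gives
\[
\Bigl|\int\tilde h|v|^2dx-\vartheta|k|^2\int a\,dx\Bigr|\le\frac{C_a}n\chi_I(t)+o(1).
\]
The gain in $\int h|u|^2dx$ thus matches the loss $\int\tr R_0\,dx$, and
\[
|\mathcal K'-\mathcal K|\le(|k|^2\delta+C_a/n)\chi_I(t)+o(1).
\]

The errors that do not vanish as $\lambda\to\infty$ are confined to $I$, so they do not accumulate over the disjoint intervals. We choose $\delta$ small, then $n$ large, and then $\lambda$ large on each interval in turn. This proves Proposition \ref{prop:pulse}.\qed

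\section{Existence of solutions to \eqref{sys}}\label{sec:exist}

\subsection{One stage of the iteration}

\begin{prop}\label{prop:stage}
Let $U$ be an exact subsolution, $0<t_0<T$ and $\epsilon>0$. There is an exact subsolution $U'$, equal to $U$ for $t\le t_0$, such that
\begin{gather*}
d_T(U,U')+\sup_{t\le T}|\mathcal E'-\mathcal E|+\|R',\gamma'\|_{L^1((t_0,T)\times\Omega)}\le\epsilon,\\
\|\nabla u'-\nabla u,\ h'u'\otimes u'-hu\otimes u\|_{L^1(\Omega_T)}\le C\|R,\gamma\|_{L^1(\Omega_T)}+\epsilon,
\end{gather*}
with a universal constant $C$.
\end{prop}

\begin{proof}
First apply Proposition \ref{prop:slip}, and call the resulting stress $R$ again. Fix a small $\delta>0$.

Near each of its continuity points, $R$ is within $\delta$ of a constant matrix $\sum c_ik_i\otimes k_i$, with $c_i\ge0$ and primitive $k_i\in\mathbb Z^2$. To see this, approximate the eigenvectors by rational directions. Take a partition of unity on a compact set of continuity points whose complement in $(t_0,T)\times\Omega$ has small measure. This yields finitely many $k_i$ and $0\le a_i\in C_c^\infty((t_0,T)\times\Omega)$ with
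\[
\sum_ia_ik_i\otimes k_i\le R+\delta\I,\qquad\Bigl\|R-\sum_ia_ik_i\otimes k_i\Bigr\|_{L^1((t_0,T)\times\Omega)}\le C\delta T.
\]
Add the divergence-free field $\delta\chi_{(t_0,T)}(t)\I$ to $R$, and remove the terms $a_ik_i\otimes k_i$ one by one with Proposition \ref{prop:pulse}.

The resulting subsolution satisfies the required bounds, and its $g$ is arbitrarily small on $[0,T]$ and zero for $t\le t_0$. Now apply Lemma \ref{lem:shift}, whose constant stays bounded because $d_T$ is small. To estimate the effect of the translation by $\xi$, compare first with the translate of the fixed subsolution $U$, and then use continuity of translations for $U$. The bound on $\mathcal E'-\mathcal E$ follows from that on $d_T$.
\end{proof}

\subsection{Passage to the limit}

\begin{prop}\label{prop:limit}
Let $U$ be an exact subsolution, $T_0>0$ and $E_*\ge0$. Assume that $\sup_{[t_0,T_0]}\mathcal E<E_*$ for every $t_0\in(0,T_0)$. Then there are global weak solutions with the given data, whose velocities are arbitrarily close to that of $U$ in $C([0,T_0];L^3)$, such that $\mathcal E\le E_*$ on $[0,T_0]$, with equality almost everywhere.
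\end{prop}

\begin{proof}
Put $U_1:=U$ and $T_q:=T_0+q$. Given $U_q$, add to $R_q$ the divergence-free field
\[
\tfrac12\bigl(E_*-\mathcal E_q(t)\bigr)\chi_{(0,T_0]}(t)\,\I.
\]
It belongs to $\mathfrak R$, because $\mathcal E_q$ is bounded and continuous almost everywhere. This halves the gap $E_*-\mathcal E_q$.

Choose $t_q\in(0,T_0)$ so small that the resulting stress and $\gamma_q$ have norm at most $2^{-q}$ in $L^1(\Omega_{t_q})$. Apply Proposition \ref{prop:stage} on $(t_q,T_q)$ and then on $(T_q,T_{q+1})$, and call the result $U_{q+1}$. The second application changes nothing on $[0,T_q]$. We take the tolerance $\epsilon_q\le2^{-q}$ so small that
\[
\tfrac14(E_*-\mathcal E_q)\le E_*-\mathcal E_{q+1}\le\tfrac34(E_*-\mathcal E_q)\quad\text{on }(0,T_0].
\]
We also require that, for each $t\le T_q$, the inequalities $h_{q+1}\ge(1-2^{-q})h_q$ and $B_{q+1}\ge(1-2^{-q})B_q$ hold outside a set of measure $2^{-q}$.

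Then $\|R_{q+1},\gamma_{q+1}\|_{L^1(\Omega_{T_{q+1}})}\lesssim2^{-q}$, so all increments are summable on every $\Omega_T$. Hence $R_q,\gamma_q\to0$ in $L^1(\Omega_T)$, and
\begin{gather*}
u_q\to u\ \text{ in }C([0,T];L^3),\qquad(h_q,B_q)\to(h,B)\ \text{ in }C([0,T];L^2),\\
\bigl(\nabla u_q,\ h_qu_q\otimes u_q,\ h_q(\E u_q-\gamma_q)\bigr)\to(\nabla u,\ hu\otimes u,\ h\,\E u)\ \text{ in }L^1(\Omega_T).
\end{gather*}
The initial data are attained. By the Borel--Cantelli lemma, $h$ and $B$ are positive almost everywhere. On $[0,T_0]$, the distance of $u$ from the starting velocity is at most $\sum\epsilon_q$, which we may take as small as we wish.

\medskip\noindent{\bf The equations.}
Along a subsequence, $\Sigma_q:=\Sigma(\E u_q-\gamma_q)$ converges weakly-$*$ in $L^\infty$ to some $\Sigma_\infty$. The relations $\Sigma_q\in\partial D(0)$ and $\Sigma_q:(\E u_q-\gamma_q)=D(\E u_q-\gamma_q)$ pass to the limit, since $\partial D(0)$ is closed and convex and $\E u_q-\gamma_q\to\E u$ in $L^1$. Therefore $\sigma:=p\Sigma_\infty$ satisfies \eqref{sys-s}. Equation \eqref{sys-h}, and \eqref{sub} in conservative form, pass to the limit as well.

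For $\varphi\in C^1$ with compactly supported derivative $\dot\varphi$, \eqref{hB} gives in the limit
\[
\dt\varphi(B)+\dv(\varphi(B)u)=\dot\varphi(B)\mathcal S_A+\bigl(\varphi(B)-B\dot\varphi(B)\bigr)\dv u.
\]
Take $\varphi(0)=0$ and let $\dot\varphi\uparrow\chi_{[0,1)}$ on $[0,\infty)$. Since $\mathcal S_A=0$ where $B\ge1$, we obtain \eqref{sys-A} for $A=\min\{B,1\}$.

\medskip\noindent{\bf The energy.}
By \eqref{diss}, the time integrals in $\mathcal E_q$ converge locally uniformly to the one in \eqref{energy}. The functions $\mathcal K_q$ converge locally uniformly. Their limit equals $\frac12\int h|u|^2dx$ for almost every $t$, and by Fatou's lemma it dominates this quantity for every $t$. Since $\mathcal E_q\to E_*$ on $(0,T_0]$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\psi:=(\sin2\pi x_1,0)$, whose divergence is non-zero almost everywhere.

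\medskip\noindent{\bf Part (i).}
Take $u=u_{\rm in}+\beta t^3\psi$ and $\gamma=0$. For all but countably many $\beta\in[0,1]$, we have $\dv u\ne0$ almost everywhere. Lemma \ref{lem:err} provides $R$, and Lemma \ref{lem:shift} makes the subsolution exact. Proposition \ref{prop:limit} then applies with a large constant $E_*$.

The number $\|\nabla u(T_0)\|_{L^2}^2$ is unaffected by Lemma \ref{lem:shift} and is a non-constant polynomial in $\beta$. So there are infinitely many different starting velocities on $[0,T_0]$. Each is a limit of weak solutions, and hence there are infinitely many weak solutions.

\medskip\noindent{\bf Part (ii): a slip that saves energy.}
Put $d:=\dv u_{\rm in}$ and $E_0:=(\E u_{\rm in})^\circ$. Then $E_0\not\equiv0$, because $\|\nabla u_{\rm in}\|_{L^2}^2=2\|E_0\|_{L^2}^2$. For a smooth, trace-free, nowhere vanishing symmetric field $Z(x)$, we shall use
\[
\gamma:=(\E u)^\circ-Z,\qquad \sigma=p\,\Sigma\bigl(\tfrac12\dv u\,\I+Z\bigr).
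\]
For \eqref{D-H} and $E\ne0$,
\[
\Sigma(E)=\frac{\tr E\,\I+2e_{\rm r}^{-2}E^\circ}{2\Delta(E)}-\frac12\I.
\]
Hence $\sigma$ depends smoothly on $(p,\dv u,x)$, and $\tr\sigma<0$. At $t=0$,
\[
c_0:=\int\sigma:\gamma\,dx=\int p_{\rm in}\,\frac{Z:(E_0-Z)}{e_{\rm r}^2\,\Delta(\frac12d\,\I+Z)}\,dx.
\]

We claim that $c_0>0$ for a suitable $Z$. Identify trace-free symmetric matrices with complex numbers. Approximate the modulus of $E_0/2$ by smooth positive functions, and a measurable choice of its argument by smooth real functions. This gives smooth non-vanishing fields $Z_j\to E_0/2$, boundedly and almost everywhere. The integrand is bounded by $C|E_0-Z_j|$. It tends to zero where $E_0=0$, and to a positive limit where $E_0\ne0$. Dominated convergence proves the claim, and we fix such a $Z$.

\medskip\noindent{\bf Part (ii): a small initial error.}
The initial stress $\sigma_0$ is smooth, and
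\[
u_1:=-u_{\rm in}\cdot\nabla u_{\rm in}+h_{\rm in}^{-1}\bigl(\dv\sigma_0+\F(h_{\rm in},u_{\rm in})\bigr)\in W^{2,\infty}(\Omega).
\]
Let $\rho_t$ be an even mollifier in $x$ at scale $t$. For a smooth $u_2$ to be chosen, put
\[
u:=u_{\rm in}+t\,\rho_t*u_1+\tfrac12t^2u_2+\beta t^3\psi,\qquad\beta\in[0,1].
\]
This velocity has the regularity required in Section \ref{sec:scheme}, and
\[
\dt u=u_1+tu_2+O(t^2),\qquad\nabla u=\nabla u_{\rm in}+t\nabla u_1+O(t^2).
\]
By \eqref{hB}, $h$ and $B$ have first-order expansions at $t=0$, uniform in $x$, with continuous coefficients. So does $A$: either $A=B$ for small $t$, or $A_{\rm in}\equiv1$ and $A=1+t\min\{\dt B(0),0\}+o(t)$. Consequently, uniformly in $x$ and $\beta$,
\[
\sigma=\sigma_0+t\sigma_1+o(t),\qquad hD_tu-\F=\dv\sigma_0+t(h_{\rm in}u_2+\phi_1)+o(t),
\]
where $\sigma_1$ and $\phi_1$ are continuous and independent of $u_2$ and $\beta$.

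Given $\delta>0$, choose smooth $\tilde\sigma_1$ and $\tilde\phi_1$ uniformly within $\delta$ of $\sigma_1$ and $\phi_1$, and set $u_2:=(\dv\tilde\sigma_1-\tilde\phi_1)/h_{\rm in}$. For small $t$,
\[
hD_tu-\F-\dv\sigma=O(\delta t)-\dv(\sigma-\sigma_0-t\tilde\sigma_1),
\]
and the last tensor is $O(\delta t)$ as well. Exclude countably many $\beta$ as in part (i). Lemmas \ref{lem:err} and \ref{lem:shift} then give an exact subsolution with $\|R(t)\|_{L^1}\le C\delta t$ for small $t$, where $C$ is independent of $\delta$ and $\beta$. By \eqref{budget},
\[
\mathcal E(t)\le C\delta t-c_0t+o(t).
\]
Choose $\delta$ and then $T_0$ so small that $\mathcal E(t)\le-c_0t/2$ on $(0,T_0]$ for all these $\beta$. Proposition \ref{prop:limit} now applies with $E_*=0$. Varying $\beta$ as in part (i) gives infinitely many solutions that differ on $[0,T_0]$. This completes the proof of Theorem \ref{main}.\qed

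\end{document}
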